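\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newtheorem{defn}{Definition}

\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dm}{d}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}
\title[A Stallings theorem for metric ends]{A Stallings theorem for metric ends of graphs and Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metric ends are the ends of a non-locally-finite graph that are preserved by quasi-isometries. We prove Stallings' theorem for them without any finiteness assumption. A vertex-transitive graph has more than one metric end if and only if it is quasi-isometric to a vertex-transitive graph in which finitely many edges separate two metric ends. A Polish group generated by a coarsely bounded set has more than one end if and only if it is quasi-isometric to such a group which splits over a coarsely bounded open subgroup. The quasi-isometry cannot be avoided: we construct a Polish group with property (T) which is quasi-isometric to the regular tree of countably infinite degree. We also show that the quasi-isometry types of multi-ended Polish groups of unbounded geometry are exactly the infinite free products of countable graphs.
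\end{abstract}

\maketitle

\section{Introduction}
In a locally finite graph it makes no difference whether rays are separated by finitely many edges, by finitely many vertices or by sets of finite diameter. In general these principles lead to three notions: edge-ends, vertex-ends and the \emph{metric ends} of Kr\"on \cite{Kr}. Only metric ends are invariant under quasi-isometries. The other two notions, however, have a structure theory. Dunwoody \cite{D1} and Dunwoody and Kr\"on \cite{DK} arranged finite cuts in trees on which the automorphism group acts. These trees yield Stallings' theorem \cite{St}, that a finitely generated group has more than one end if and only if it splits over a finite subgroup. The action of automorphisms on metric ends was studied in \cite{KM1}, but to our knowledge no theorem of Stallings' type has been available for them.

The same question arises in Rosendal's coarse geometry of topological groups \cite{Ro}. A Polish group which is generated by a coarsely bounded set (a \emph{CB-generated} group) has a Cayley graph that is unique up to quasi-isometry. Its ends are the metric ends of this graph. Stallings' theorem was extended to locally compact groups by Abels \cite{Ab}, see also \cite{KM2}. Recently Al-Rasheed \cite{Al} transferred it to Polish groups with a commensurated, coarsely bounded open subgroup. All these groups are quasi-isometric to locally finite graphs.

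We remove this restriction. \emph{A vertex-transitive graph has more than one metric end if and only if it is quasi-isometric to a vertex-transitive graph in which two metric ends are separated by finitely many edges} (Theorem~\ref{t:graphs}). \emph{A CB-generated Polish group has more than one end if and only if it is quasi-isometric to a CB-generated Polish group which splits over a coarsely bounded open subgroup} (Theorem~\ref{t:polish}). A group with more than two ends always has a coarsely bounded open subgroup and acts transitively on an unbounded quasi-tree. But it need not split itself: \emph{there is a Polish group with infinitely many ends and property (T)} (Theorem~\ref{t:T}).

The central result is Theorem~\ref{t:main}, which needs no group action. Let $X$ be homogeneous up to uniform quasi-isometries and have more than one metric end. Then either $X$ is quasi-isometric to a locally finite graph, or it is quasi-isometric to the free product $F(X)$ of infinitely many copies of itself. Conversely, $F(X)$ is quasi-isometric to a Polish group for \emph{every} countable connected graph $X$ (Theorem~\ref{t:real}). One consequence is that Dunwoody's accessibility theorem fails for Polish groups (Example~\ref{x:acc}). The following table gives a synopsis for CB-generated Polish groups with more than one end.

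\medskip
\begin{center}
{\small
\begin{tabular}{lll}
 & quasi-isometric to & splits itself\\ \hline
two ends & $\mathbb Z$ & not always ($\mathbb R$)\\
more ends, bounded geometry & a locally finite transitive graph & always\\
unbounded geometry & $F(X)$, and every $X$ occurs & not always
\end{tabular}}
\end{center}
\medskip

Two of our tools come from earlier work. Tree-decompositions along separators of bounded diameter were constructed by Albrechtsen and Georgakopoulos \cite{AG} and by Balig\'acs et al.\ \cite{BB}. Lemma~\ref{l:layers} is a variant of the layering construction of \cite{BB}. These trees depend on a root, and what we add in Theorem~\ref{t:tree} is a canonical model for them. The technique of moving edges in a tree of spaces is due to Papasoglu and Whyte \cite{PW}, who classified free products of finitely generated groups up to quasi-isometry; see \cite{Ha} for locally finite graphs. There the splitting is given, whereas here it has to be found.

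\section{Branching in roughly transitive graphs}
All graphs $X=(VX,EX)$ are connected and have no loops or multiple edges. As in \cite{Kr}, $K(x,r)$ is the ball of radius $r$ in the graph metric $\dm$. For $e\subset VX$ we write $e^*$ for the complement, $e+r$ for the $r$-neighbourhood, and $\delta e$ for the set of edges between $e$ and $e^*$. A \emph{metric ray} is a ray which has finitely many vertices in each ball. Two metric rays belong to the same \emph{metric end} if, for every ball, they have tails in the same component of its complement. A component is \emph{deep} if it contains a metric ray.

A set \emph{separates} $x$ and $y$ if it meets every path from $x$ to $y$; it may contain $x$ or $y$. We put
$$\Sigma_r(x,y)=\{c\in VX\mid K(c,r)\text{ separates }x\text{ and }y\}.$$
Concatenation of paths shows that
\begin{equation}\label{e:tri}
\Sigma_r(x,z)\subset\Sigma_r(x,y)\cup\Sigma_r(y,z).
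\end{equation}

A map $\phi$ between metric spaces is a \emph{$\lambda$-quasi-isometry} if its image is $\lambda$-dense and $\dm(x,y)/\lambda-\lambda\le \dm(\phi x,\phi y)\le\lambda\dm(x,y)+\lambda$. We write $X\simeq Y$ for quasi-isometric spaces and $X\cong Y$ for isomorphic graphs. Quasi-isometries are \emph{uniform} if they have a common $\lambda$. All constants are taken to be natural numbers.

A path can be pushed forward or pulled back along a $\lambda$-quasi-isometry $\phi$ of graphs, the gaps being filled with geodesics of bounded length. So for each $r$ there is $r'=r'(r,\lambda)$ with
\begin{equation}\label{e:qi}
\begin{aligned}
c\in\Sigma_r(x,y)&\ \Rightarrow\ \phi c\in\Sigma_{r'}(\phi x,\phi y),\\
\phi c\in\Sigma_r(\phi x,\phi y)&\ \Rightarrow\ c\in\Sigma_{r'}(x,y).
\end{aligned}
\end{equation}
Moreover $\phi$ induces a bijection of metric ends \cite[Theorem 6]{Kr}. Ends separated by $K(c,r)$ go to ends separated by $K(\phi c,r')$.

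A graph is \emph{roughly transitive} if, for some $\lambda$, any vertex can be mapped to any other by a $\lambda$-quasi-isometry of the graph. It is \emph{coarsely locally finite} if it is quasi-isometric to a locally finite graph. For Cayley graphs of Polish groups this is called bounded geometry. Let $\kappa(X)$ be the least number of vertices of a graph quasi-isometric to $X$. These three notions are invariant under quasi-isometries.

\begin{lem}\label{l:branch}
Let $X$ be roughly transitive, with more than one metric end, and not coarsely locally finite. Then there is $r_0$ such that the complement of every ball of radius $r_0$ has at least $\kappa(X)$ deep components.
\end{lem}

\begin{proof}
The cardinal $\kappa=\kappa(X)$ is infinite. Fix a vertex $o$ and a constant $\lambda$ of rough transitivity. Call a set \emph{$s$-sparse} if its mutual distances exceed $s$. If $N$ is a maximal $s$-sparse set, then joining its points at distance at most $2s+1$ gives a graph $X_N\simeq X$.

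We claim that for each $s$ some ball contains an $s$-sparse set of size $\kappa$. Suppose not. Choose $s'$ so that $\lambda$-quasi-isometries map $s'$-sparse sets injectively to $2s$-sparse sets, and let $N$ be a maximal $s'$-sparse set. For $x\in N$, a $\lambda$-quasi-isometry taking $x$ to $o$ maps the neighbours of $x$ in $X_N$ into a ball $K(o,n)$, where $n$ does not depend on $x$. A maximal $s$-sparse subset of $K(o,n)$ has some size $\nu<\kappa$. The $s$-balls around its points cover $K(o,n)$, and each contains the image of at most one neighbour. So the degrees of $X_N$ are at most $\nu$. If $\nu$ is finite, $X_N$ is locally finite. If $\nu$ is infinite, then $|N|\le\nu<\kappa$. Both are impossible.

By rough transitivity there is $r$ such that the complement of every $r$-ball has two deep components. By the claim there is a $4r$-sparse set of $\kappa$ vertices $c_i$, all at the same distance $n$ from $o$. Let $D_i$ be a deep component of $K(c_i,r)^*$ which does not contain $o$. A geodesic from $o$ to a vertex of $D_i\cap D_j$ would meet $K(c_i,r)$ and $K(c_j,r)$ in vertices at most $2r$ apart, which forces $i=j$. So the $D_i$ are disjoint. Each of them contains a deep component of $K(o,n+r)^*$. Rough transitivity carries this over to all centres.
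\end{proof}

\section{The construction of structure trees for metric cuts}
\begin{defn}
A \emph{cut system} of \emph{width} $M\ge1$ with root $o$ is a set $\cC$ of nonempty subsets of $VX\setminus\{o\}$ with the following properties. Any two members are disjoint or comparable. The sets $\delta e$, $e\in\cC$, are pairwise disjoint. For each $e\in\cC$, the end-vertices of the edges in $\delta e$ form a set of diameter at most $M$.
\end{defn}

A vertex $x$ lies in at most $\dm(o,x)$ members. Vertices which lie in the same members form a \emph{part}. Thus there is the root part, and for each $e\in\cC$ the part $P_e$ of vertices whose smallest member is $e$. An edge of $\delta e$ joins $P_e$ to the part of the next larger member, or to the root part if $e$ is maximal. All other edges lie inside parts. So the parts form a rooted tree $T(\cC)$. The distance in $T(\cC)$ between the parts of $x$ and $y$ is the number $t(x,y)$ of members containing exactly one of $x$ and $y$.

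Fix $o$ and $r\ge1$. Put $|x|=\dm(o,x)$ and $L_n=\{x\mid |x|\ge n\}$. Let $\cC_r$ consist of the components $e$ of the sets $L_n$, $n>r$, for which there is a vertex $c$ with $|c|=n-r-1$ such that $K(c,r)$ separates $o$ from the vertices of $e$. We call $n$ the \emph{level} of $e$ and $c$ a \emph{witness}. As $K(c,r)$ misses $e$, it suffices that it separates $o$ from one vertex of $e$. Note that a geodesic starting at $o$ never leaves $e$ once it has entered it.

\begin{lem}\label{l:layers}
$\cC_r$ is a cut system of width $6r+4$. If $x$ and $y$ lie in the same part, then
\begin{equation}\label{e:adj}
\Sigma_r(x,y)\subset K(x,3r)\cup K(y,3r).
\end{equation}
\end{lem}

\begin{proof}
Components of the sets $L_n$ are disjoint or comparable. If $e$ has level $n$, an edge of $\delta e$ joins a vertex $x\in e$ with $|x|=n$ to a vertex outside $L_n$. So the edge determines $e$. A geodesic from $o$ to $x$ meets the ball around a witness $c$ in a vertex $p$ with $|p|\ge n-2r-1$. Hence $\dm(c,x)\le3r+1$, which gives the width.

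Let $x,y$ lie in one part and $c\in\Sigma_r(x,y)$. By \eqref{e:tri} we may assume $c\in\Sigma_r(o,x)$. If $|x|>|c|+r$, the component of $L_{|c|+r+1}$ containing $x$ belongs to $\cC_r$. It then contains a path from $x$ to $y$, and this path avoids $K(c,r)$, a contradiction. So $|x|\le|c|+r$. A geodesic from $o$ to $x$ meets $K(c,r)$ at most $2r$ steps before $x$, and $\dm(c,x)\le3r$.
\end{proof}

Let $T_rX$ be the graph on $VX$ in which distinct vertices are adjacent if they satisfy \eqref{e:adj}. It contains $X$ and does not depend on the root. Every automorphism of $X$ is an automorphism of $T_rX$. A \emph{quasi-tree} is a graph which is quasi-isometric to a tree.

\begin{thm}\label{t:tree}
For every graph $X$ and every $r\ge1$, the graph $T_rX$ is a quasi-tree. With $t$ taken in $T(\cC_r)$, we have
$$\frac{t(x,y)}{12r+2}\le\dm_{T_rX}(x,y)\le 2t(x,y)+1.$$
Two metric ends which are separated by a ball of radius $r$ are separated by a member of $\cC_r$. If $X$ is roughly transitive and has more than one metric end, then $T_rX$ has infinite diameter for all large $r$.
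\end{thm}

\begin{proof}
The parts are complete in $T_rX$ by Lemma~\ref{l:layers}. This gives the upper bound.

For the lower bound let $x$ and $y$ be adjacent in $T_rX$. Let $e_1\supsetneq\dots\supsetneq e_m$ be the members containing $x$ but not $y$, with levels $n_1<\dots<n_m\le|x|$ and witnesses $c_j$. Suppose $n_j>n_1+4r$. Then $K(c_j,r)$ is a connected subset of $L_{n_1}$ which meets a geodesic from $o$ to $x$, so it lies in $e_1$. A geodesic from $o$ to $y$ misses $e_1$. Hence $c_j$ belongs to $\Sigma_r(o,x)$ but not to $\Sigma_r(o,y)$, and \eqref{e:tri} gives $c_j\in\Sigma_r(x,y)$. Every path from $c_j$ to $y$ leaves $L_{n_1}$, so $\dm(c_j,y)\ge n_j-n_1-r>3r$. Therefore $\dm(c_j,x)\le3r$, and $n_j>|x|-2r$. It follows that $m\le(4r+1)+2r$. By symmetry $t(x,y)\le12r+2$.

If $K(c,r)$ separates two metric ends, one of them lies in a component $D$ of $K(c,r)^*$ with $o\notin D$. The component of $L_{|c|+r+1}$ containing this end is a subset of $D$ and a deep member of $\cC_r$ with witness $c$.

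Under the last hypothesis every $r$-ball separates two metric ends if $r$ is large. So every vertex is a witness of a deep member. Given a deep member $e$ of level $n$, choose $c\in e$ with $|c|\ge n+r$. Then $K(c,r)\subset e$, and a deep member with witness $c$ is properly contained in $e$. Thus $T(\cC_r)$ contains a ray.
\end{proof}

\section{Bridge sums and free products}
A \emph{bridge sum} is a graph obtained from disjoint graphs, the \emph{pieces}, by adding edges, the \emph{bridges}, so that contracting the pieces yields a tree. A path between two vertices of a piece stays in that piece. If a root piece is chosen, every other piece is a \emph{child} of a neighbouring piece. The bridge from its parent arrives at its \emph{entry vertex}. The \emph{branch} behind this bridge is the union of the piece and its descendants.

The distance between two vertices of a bridge sum is the number of bridges between them plus the distances covered in the pieces. This gives the following principle, as in \cite{PW}.
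\begin{itemize}
\item[(R)] Replace each piece by another graph by means of a $\lambda$-quasi-isometry, and attach each bridge within distance $\lambda$ of the images of its end-vertices. Then the new bridge sum is quasi-isometric to the old one, with a constant depending only on $\lambda$.
\end{itemize}

\begin{lem}\label{l:cut}
Let $\cC$ be a cut system of width $M$ in $X$. There is a bridge sum $X(\cC)$ on $VX$ whose pieces have the parts as vertex sets, with one bridge in each $\delta e$, such that the identity $X\to X(\cC)$ is $\max(M,3)$-bi-Lipschitz.
\end{lem}

\begin{proof}
For each $e\in\cC$, join any two end-vertices of $\delta e$ which lie on the same side of $e$. Then delete all but one of the edges of $\delta e$. A new edge joins vertices at distance at most $M$ in $X$. A deleted edge is replaced by a path of length at most three. The remaining edges between parts correspond bijectively to the edges of $T(\cC)$. As the new graph is connected, so are the parts.
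\end{proof}

A nonempty set $A\subset VX$ is an \emph{$M$-factor} if every path which meets $A$ exactly in its end-vertices joins vertices at distance at most $M$. We give $A$ the metric of $X$. The parts of a cut system of width $M$ are $M$-factors. Conversely, for an $M$-factor $A$ the components of $A^*$ form a cut system of width $M+2$ with root part $A$. So Lemma~\ref{l:cut} makes $A$ a piece of a bridge sum. We call this \emph{cutting along $A$}.

An \emph{$(r,M)$-block} is an $M$-factor $B$ with $\Sigma_r(x,y)\subset K(x,M)\cup K(y,M)$ for all $x,y\in B$. The parts of $\cC_r$ are $(r,6r+4)$-blocks. We need to locate their images in graphs $Y$ of the following kind, which includes all bridge sums.
\begin{itemize}
\item[(S)] $VY$ is covered by isometric subgraphs, the pieces, which are indexed by the nodes of a tree. To each edge of the tree belongs a pair $S$ of adjacent vertices of $Y$. It meets the two pieces at this edge, and it separates the vertices of the pieces on one side from those of the pieces on the other side.
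\end{itemize}

\begin{lem}\label{l:loc}
For every $\lambda$ there is $r$, and for every $\lambda$ and $M$ there is $\mu$, with the following property. Let $Y$ satisfy {\rm(S)}, let $\phi:X\to Y$ be a $\lambda$-quasi-isometry, and let $B$ be an $(r,M)$-block of $X$. Then $\phi(B)$ has Hausdorff distance at most $\mu$ from a $\mu$-factor of a single piece of $Y$.
\end{lem}

\begin{proof}
Suppose that a pair $S$ separates $\phi x$ and $\phi y$, where $x,y\in B$. Choose $c$ with $S\subset K(\phi c,\lambda+1)$. By \eqref{e:qi} we have $c\in\Sigma_r(x,y)$ for some $r=r(\lambda)$, which we fix. Then $c$ is within $M$ of $x$ or $y$. So $S$ is within some $s=s(\lambda,M)$ of $\phi x$ or $\phi y$. We say that $S$ is \emph{close} to a vertex if their distance is at most $s$.

We claim that $\phi(B)\subset Z+(2s+1)$ for some piece $Z$. This is clear if $\diam\phi(B)\le2s+1$. Otherwise take $a,a'\in\phi(B)$ with $\dm(a,a')>2s+1$. No pair $S$ is close to both. On the path in the tree from a piece containing $a$ to a piece containing $a'$, every pair is close to $a$ or to $a'$. So this path has a node $Z$ such that the preceding pair is close to $a$ and the following pair is close to $a'$, as far as they exist. Let $a''\in\phi(B)\setminus Z$, and let $S$ be the first pair on the way from $Z$ to a piece containing $a''$. If $S$ is the preceding pair, it separates $a''$ from $a'$. If it is the following pair, it separates $a''$ from $a$. Otherwise it separates $a''$ from both. In each case it separates $a''$ from a point of $\phi(B)$ to which it is not close. Hence it is close to $a''$, and $\dm(a'',Z)\le s+1$.

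Let $\rho\ge2s+1$ and $A=Z\cap(\phi(B)+\rho)$. The Hausdorff distance of $A$ and $\phi(B)$ is at most $\rho$. Consider a path in $Z$ of length at least two which meets $A$ exactly in its end-vertices $u$ and $v$. All its vertices have distance at least $\rho$ from $\phi(B)$. If $\rho$ is large enough in terms of $\lambda$, the pull-back of the path to $X$ avoids $B$. The end-vertices of the pull-back are at bounded distance from $B$. Extend it at both ends by shortest paths to $B$. The two vertices of $B$ so reached are at most $M$ apart, since $B$ is an $M$-factor. This bounds $\dm(u,v)$ in terms of $\lambda$ and $M$.
\end{proof}

For the rest of this section we fix an infinite cardinal $\kappa$. Graphs have at most $\kappa$ vertices, and families are nonempty and have at most $\kappa$ members. We will use repeatedly that at most $\kappa$ sets, each of size $\kappa$, have distinct representatives. This follows by transfinite recursion.

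\begin{defn}
The \emph{free product} $F(\cB)$ of a family $\cB$ of graphs is the bridge sum of copies of members of $\cB$ with the following property. For every vertex $y$, every $B\in\cB$ and every $b\in VB$, there are $\kappa$ bridges joining $y$ to the vertex $b$ of a copy of $B$. We write $F(X)$ for $F(\{X\})$.
\end{defn}

Starting from one piece and proceeding generation by generation, one sees that $F(\cB)$ exists and is unique up to isomorphism. Repetitions in $\cB$ do not matter. The free product of a one-vertex graph is the regular tree of degree $\kappa$.

\begin{lem}\label{l:free}
\mbox{}
\begin{enumerate}
\item Let $Y$ be a rooted bridge sum with $\lambda$-quasi-isometries $f_P:P\to B_P\in\cB$ for all pieces $P$. Suppose that for all $P$, $y\in VP$, $B\in\cB$ and $b\in VB$ there are $\kappa$ children $P'$ of $P$, attached within $\lambda$ of $y$, such that $B_{P'}=B$ and $f_{P'}$ maps the entry vertex within $\lambda$ of $b$. Then $Y\simeq F(\cB)$, with a constant depending only on $\lambda$.
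\item If every member of $\cB$ is uniformly quasi-isometric to a member of $\cB'$ and vice versa, then $F(\cB)\simeq F(\cB')$.
\item If the members of $\cB$ are bridge sums and $\cQ$ is the family of all their pieces, then $F(\cB)\cong F(\cQ)$.
\item If the members of $\cA$ are uniformly quasi-isometric to $M$-factors of $X$ for some $M$, then $F(\{X\}\cup\cA)\simeq F(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replace each $P$ by $B_P$. Consider the quadruples $(v,B,b,\alpha)$ with $v\in VB_P$, $B\in\cB$, $b\in VB$ and $\alpha<\kappa$. For each of them the hypothesis provides $\kappa$ children, if we take $y$ with $\dm(f_Py,v)\le\lambda$. Choose distinct children for distinct quadruples and attach their bridges at $v$ and $b$. Attach the other bridges at the images of their end-vertices. The result is $F(\cB)$, and (R) applies.

(2) Choose a root piece in $F(\cB)$. For each $y$, $B$ and $b$ there are $\kappa$ children which are copies of $B$ entered from $y$ at $b$. Distribute them among the members of $\cB'$ that are quasi-isometric to $B$ with the given constant, so that each receives $\kappa$ of them. Now apply (1) to $\cB'$.

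(3) The graph $F(\cB)$ satisfies the definition of $F(\cQ)$.

(4) For $A\in\cA$, cutting along the corresponding factor gives a bridge sum $X_A$ with a piece $A'$ such that $X_A\simeq X$ and $A'\simeq A$ uniformly. By (2) and (3),
$$F(X)\simeq F(\{X_A\}_{A\in\cA})\cong F(\{X_A\}_{A\in\cA}\cup\{A'\}_{A\in\cA})\simeq F(\{X\}\cup\cA).$$
\end{proof}

The graph $F(X)$ has a vertex-transitive model. Let $X$ have at least two vertices. Glue copies of $X$ at single vertices in a tree-like way so that, for every vertex $y$ and every $x\in VX$, exactly $\kappa$ copies have $y$ as their vertex $x$. The resulting graph $\widehat X$ is vertex-transitive, because the construction looks the same from every vertex. Choose a root copy, detach every other copy at its entry vertex and reattach it by a bridge. This replaces vertices by stars and preserves the quasi-isometry type. Every entry vertex has a neighbour in its copy which is not an entry vertex, so Lemma~\ref{l:free}(1) gives
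\begin{equation}\label{e:hat}
\widehat X\simeq F(X).
\end{equation}

\section{Metric ends and free products}
In this section $X$ satisfies the hypotheses of Lemma~\ref{l:branch}, and $\kappa=\kappa(X)$. After passing to a quasi-isometric graph we assume $|VX|=\kappa$.

\begin{lem}\label{l:Y}
$X$ is quasi-isometric to a rooted bridge sum $Y$ on $VX$ for which there is $R$ with the following property. For every piece $P$ and every $y\in VP$, there are $\kappa$ bridges which start in $P$ within distance $R$ of $y$ and lead to children with unbounded branches.
\end{lem}

\begin{proof}
Take $r_0$ from Lemma~\ref{l:branch}. Let $H$ be a maximal $(2r_0+1)$-sparse set, and $o\in H$. The balls $K_h=K(h,r_0)$, $h\in H$, are pairwise disjoint and non-adjacent. Let $\cC$ consist of all deep components of the sets $K_h^*$ which do not contain $o$. Their edge-boundaries are pairwise disjoint.

Let $e,e'\in\cC$ belong to $h\ne h'$. If $K_{h'}$ misses $e$, the connected set $e\cup K_h$ lies in one component of $K_{h'}^*$. Then $e\subset e'$ or $e\cap e'=\emptyset$. The case that $K_h$ misses $e'$ is symmetric. In the remaining case $K_{h'}\subset e$ and $K_h\subset e'$. Then a shortest path from $o$ to $K_h\cup K_{h'}$ shows that $o\in e\cup e'$, which is false. So $\cC$ is a cut system of width $2r_0+2$. We put $Y=X(\cC)$.

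Each $K_h$ lies in one part, and $\kappa$ bridges with unbounded branches start in $K_h$. It remains to show that every vertex $y$ of a part $P$ is at uniformly bounded distance from a ball $K_h\subset P$. If $P=P_e$, let $K$ be the ball to which $e$ belongs. If $P$ is the root part, let $K=\emptyset$. An edge leaving $P$ either starts in some $K_h$ or ends in $K$. So a walk which starts in $P$ and avoids $K$ stays in $P$ up to and including its first vertex in some $K_h$.

Every vertex is within $2r_0+1$ of $H$. If $K=\emptyset$ or $\dm(y,K)>2r_0+1$, we use a shortest path from $y$ to $H$. Otherwise choose $y'\in e$ with $\dm(y',K)=2r_0+2$. We use a shortest path from $K$ to $y'$, without its first vertex, followed by a shortest path from $y'$ to $H$. This walk starts in $P$ at bounded distance from $y$, avoids $K$, and has length at most $4r_0+2$.
\end{proof}

\begin{thm}\label{t:main}
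Let $X$ be a roughly transitive graph with more than one metric end which is not coarsely locally finite, and let $|VX|=\kappa(X)$. Then $X\simeq F(X)$.
\end{thm}

The proof uses two scales. We decompose $X$ so finely that the bridges of $Y$ cannot cut through the images of the parts. This lets us find copies of all parts near every vertex of $Y$. We assemble these copies to free products, which then absorb the rest of $Y$.

\begin{proof}
Take $Y$ and $R$ from Lemma~\ref{l:Y}. There is $\lambda$ such that any vertex of $X$ can be mapped to any vertex of $Y$ by a $\lambda$-quasi-isometry $X\to Y$. Take $r=r(\lambda)$ and $\mu=\mu(\lambda,6r+4)$ from Lemma~\ref{l:loc}. Let $\cB$ be the family of pieces of $X(\cC_r)$. A \emph{type} is a pair $(B,b)$ with $B\in\cB$ and $b\in VB$.

\emph{Step 1: every type occurs near the entry of every unbounded branch.} Let $W$ be an unbounded branch of $Y$ with entry vertex $q$, and let $(B,b)$ be a type. Choose $w\in W$ with $\dm(q,w)=\mu+1$, and a $\lambda$-quasi-isometry $\phi:X\to Y$ with $\phi b=w$. By Lemma~\ref{l:loc} there is a $\mu$-factor $A$ of a piece $Z$ within Hausdorff distance $\mu$ of $\phi(B)$. Choose $a\in A$ with $\dm(a,w)\le\mu$. Then $a\in W$, so $Z\subset W$, and $\dm(q,a)\le2\mu+1$. There is a quasi-isometry $A\to B$ taking $a$ to $b$ whose constant does not depend on $W$, $B$ or $b$.

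\emph{Step 2: every type can be attached to every vertex.} We group the pieces of $Y$ into \emph{clusters}, which are connected unions of finitely many pieces. The root piece is a cluster. Suppose that a cluster $Q$ has been defined. Only finitely many bridges lie inside $Q$. So for each $y\in VQ$ there are still $\kappa$ bridges which leave $Q$ away from the root, start within $R$ of $y$ and have unbounded branches. Assign distinct such bridges to the quadruples $(y,B,b,\alpha)$, where $y\in VQ$, $(B,b)$ is a type and $\alpha<\kappa$. For an assigned bridge apply Step 1 to its branch and its type. The pieces met by a geodesic from $q$ to $a$ form a new cluster. For any other bridge leaving $Q$ away from the root, the piece behind it is a new cluster. In this way every piece is eventually put in a cluster, and $Y$ is a bridge sum of the clusters.

Now move each assigned bridge so that it joins $y$ to $a$, and call it \emph{marked}. Its end-vertices move inside their clusters by at most $R$ and $2\mu+1$. The set $A$ is a $\mu$-factor of its cluster, because paths between vertices of $Z$ stay in $Z$. Cut this cluster along $A$, and call the piece on $A$ \emph{marked} of type $(B,b)$. The other pieces produced by cutting, and the clusters which are not cut, are the unmarked pieces.

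By (R) and Lemma~\ref{l:cut} we obtain a rooted bridge sum $Y'\simeq X$. Every vertex of $Y'$ is joined by marked bridges to $\kappa$ marked children of each type. A marked piece of type $(B,b)$ has a uniform quasi-isometry to $B$ which takes its entry vertex to $b$.

\emph{Step 3: absorbing the unmarked pieces.} Let $\cQ$ be the family of all pieces of $Y'$. By Lemma~\ref{l:free}(2) and (3),
\begin{equation}\label{e:chain}
F(\cB)\cong F(X(\cC_r))\simeq F(X)\simeq F(Y')\cong F(\cQ).
\end{equation}
For each marked bridge which starts in an unmarked piece, consider the pieces reached from it by going along marked bridges away from the root. They form a rooted bridge sum $U$. Every marked piece belongs to exactly one such $U$. So $Y'$ is a bridge sum of the unmarked pieces and the graphs $U$. By Lemma~\ref{l:free}(1) the graphs $U$ are uniformly quasi-isometric to $F(\cB)$, and hence to $F(\cQ)$. Using (R), replace each of them by a copy of $F(\cQ)$.

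We now have a bridge sum of copies of members of $\cQ$. The condition in the definition of $F(\cQ)$ holds at all vertices of the inserted graphs. A vertex $y$ of an unmarked piece is joined by bridges to $\kappa$ inserted graphs which are children of that piece. For every $Z\in\cQ$ and $z\in VZ$, every vertex of $F(\cQ)$ is adjacent to the vertex $z$ of a copy of $Z$. So by moving the far ends of these bridges by one step we can arrange that, for each pair $(Z,z)$, exactly $\kappa$ of them end at the vertex $z$ of a copy of $Z$. After this has been done for all $y$, the graph is $F(\cQ)$. Thus $X\simeq F(\cQ)$, and \eqref{e:chain} completes the proof.
\end{proof}

The theorem reduces the comparison of such graphs to the comparison of their factors. Call a family $\cB$ \emph{indecomposable} if for every $r$ there is $M$ such that each member is an $(r,M)$-block of itself. The second part of the next theorem corresponds to the classification in \cite{PW}.

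\begin{thm}\label{t:class}
\mbox{}
\begin{enumerate}
\item Two graphs as in Theorem~\ref{t:main} are quasi-isometric if and only if each is quasi-isometric to an $M$-factor of the other for some $M$.
\item Let $\cB$ and $\cB'$ be indecomposable families, with the same $\kappa$. Then $F(\cB)\simeq F(\cB')$ if and only if every member of either family is uniformly quasi-isometric to a member of the other family or to a point.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Necessity is trivial. If the condition holds for $X$ and $X'$, then $\kappa(X)=\kappa(X')$ by Lemma~\ref{l:cut}. Theorem~\ref{t:main} and Lemma~\ref{l:free}(4) give $X\simeq F(\{X,X'\})\simeq X'$.

(2) Apply Lemma~\ref{l:free}(3) and (4) to the graph $F(\cB)$ and a one-vertex factor. This shows that adding a point to a family does not change the quasi-isometry type of its free product. So the condition is sufficient by Lemma~\ref{l:free}(2).

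Conversely, let $\phi:F(\cB)\to F(\cB')$ be a quasi-isometry with quasi-inverse $\psi$. If an $r$-ball meets a piece, the intersection lies in the $r$-ball around the vertex of the piece nearest to the centre. So a piece which is an $(r,M)$-block of itself is an $(r,M+r)$-block of the free product. By Lemma~\ref{l:loc}, for every piece $B$ there are pieces $B'$ and $B''$ with $\phi(B)\subset B'+\mu$ and $\psi(B')\subset B''+\mu$. Then $B\subset B''+\mu'$, where $\mu$ and $\mu'$ do not depend on $B$. If $B\ne B''$, this gives $\diam B\le2\mu'$. If $B=B''$, then $\phi(B)$ and $B'$ have uniformly bounded Hausdorff distance. The same argument applies to $\psi$.
\end{proof}

\section{Metric ends and finite cuts in transitive graphs}
It remains to treat coarsely locally finite graphs, and here we use the group action. The next lemma turns approximate fixed points into an exactly invariant set.

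\begin{lem}\label{l:centre}
Let $X$ have at least three metric ends, and let $s\ge1$. There are vertices $z_1,z_2,z_3$ and a nonempty bounded set $m\subset VX$ such that $gm=m$ for every automorphism $g$ with $\dm(gz_i,z_i)\le s$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Let $D_1,D_2,D_3$ be distinct deep components of some $K(c,r)^*$. For $z\in D_1\times D_2\times D_3$ put
$$m(z)=\Sigma_r(z_1,z_2)\cap\Sigma_r(z_2,z_3)\cap\Sigma_r(z_1,z_3).$$
This set contains $c$. A ball disjoint from $K(c,r)$ meets at most one $D_i$ and does not separate the other two. Hence $m(z)\subset K(c,2r)$. Choose $z$ with $\dm(c,z_i)>3r+s$ for all $i$. For $g$ as in the statement, $z_i$ and $gz_i$ are joined by a path outside $K(c,3r)$. So $gz_i\in D_i$, and an $r$-ball with centre in $K(c,2r)$ separates $z_i,z_j$ if and only if it separates $gz_i,gz_j$. Thus $gm(z)=m(gz)=m(z)$.
\end{proof}

The two-ended case of the following lemma is known, cf.\ \cite{KM1} and \cite{Al}. The other case is in the spirit of \cite{MSW}.

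\begin{lem}\label{l:lf}
Let $G$ act transitively on a coarsely locally finite graph $X$. If $X$ has exactly two metric ends, then $X\simeq\mathbb Z$. If it has more than two, then $G$ acts transitively on a locally finite graph $Z\simeq X$ whose vertices are the translates of a set $m$ as in Lemma~\ref{l:centre}.
\end{lem}

\begin{proof}
Let $\phi:X\to Y$ be a quasi-isometry to a locally finite graph. If there are two ends, K\"onig's lemma gives a geodesic double ray in $Y$ which joins them. By rough transitivity there is $r$ such that every $r$-ball of $Y$ separates the two ends. So the double ray is $r$-dense.

Otherwise let $s$ bound the diameters of the fibres of $\phi$, and take $m$ and $z_i$ from Lemma~\ref{l:centre}. Join two distinct translates of $m$ if their distance is at most one. The translates cover $VX$ and have the same finite diameter, so we obtain a graph $Z\simeq X$. The elements $g$ with $\dm(m,gm)\le1$ map the $z_i$ into a fixed ball, which meets only finitely many fibres. If $gz_i$ and $hz_i$ lie in the same fibre for each $i$, then $gm=hm$. Hence $Z$ is locally finite.
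\end{proof}

\begin{thm}\label{t:graphs}
A vertex-transitive graph has more than one metric end if and only if it is quasi-isometric to a vertex-transitive graph in which two metric ends are separated by finitely many edges.
\end{thm}

\begin{proof}
The condition is sufficient, since the number of metric ends is invariant under quasi-isometries. For coarsely locally finite graphs it is necessary by Lemma~\ref{l:lf}. Any other graph $X$ is quasi-isometric to a graph $X_0$ with $\kappa(X)$ vertices and a pendant edge. By Theorem~\ref{t:main} and \eqref{e:hat}, $X\simeq\widehat{X_0}$. Deleting one copy of the pendant edge disconnects $\widehat{X_0}$. Each side contains an isometric copy of $X_0$, and hence a metric ray.
\end{proof}

\section{Splittings of Polish groups}
We recall some facts from \cite[Chapter 2]{Ro}. A subset $A$ of a Polish group $G$ is coarsely bounded, or simply \emph{bounded}, if it has finite diameter in every continuous left-invariant pseudometric. Equivalently, for every identity neighbourhood $W$ there are a finite set $E$ and a number $k$ with $A\subset(EW)^k$. Finite unions, products and inverses of bounded sets are bounded. A CB-generated group is generated by a bounded, symmetric, open identity neighbourhood $S$. The bounded sets are then the subsets of the powers of $S$. So the quasi-isometry type of the Cayley graph with respect to $S$ does not depend on $S$. All coarse notions for $G$ refer to this graph.

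Suppose that a Polish group $G$ acts transitively on a graph $Z$, with finitely many orbits of edges and with a bounded open stabiliser $G_o$. Then $\{g\mid\dm(o,go)\le1\}$ is a finite union of double cosets of $G_o$ and can serve as $S$. Hence $G$ is CB-generated and $G\simeq Z$. Following \cite{BDHL}, we call $Z$ a \emph{Cayley--Abels--Rosendal graph} of $G$.

We say that $G$ \emph{splits over} $C$ if $G=A*_CB$ with $A\ne C\ne B$, or if $G$ is an HNN-extension over $C$. For the Bass--Serre theory used below see \cite{Se}. Groups of permutations of a countable set carry the topology of pointwise convergence.

\begin{lem}\label{l:wreath}
Let $\Gamma$ be a closed group of permutations of a countable set. Suppose that $\Gamma$ fixes a point $o$ and preserves a partition of the other points into \emph{sectors}, each of which has an infinite orbit. Suppose also that $\Gamma$ contains every permutation which fixes $o$ and agrees on each sector with some element of $\Gamma$. Then $\Gamma$ is bounded in itself, and the elements supported in finitely many sectors are dense in $\Gamma$.
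\end{lem}

\begin{proof}
Consider an injection which is defined on finitely many sectors and agrees on each of them with an element of $\Gamma$. It moves sectors along finitely many cycles and chains. Close each chain to a cycle by the inverse of the composite map, and use the identity elsewhere. This extends the injection to an element of $\Gamma$ supported in finitely many sectors, and proves the density.

Every identity neighbourhood contains the pointwise stabiliser $W$ of a finite union $A$ of sectors. As the orbits of sectors are infinite, there is $t\in\Gamma$ with $tA\cap A=\emptyset$. Let $h\in\Gamma$ with $hA\cap A=\emptyset$. The identity on $A$ and the map $th^{-1}$ on $hA$ have a common extension $w\in W$. Then $t^{-1}wh\in W$, so $h\in WtW$. For any $g\in\Gamma$ choose $h$ with $hA$ disjoint from $A\cup gA$. Then $g=h\cdot h^{-1}g\in(WtW)^2$.
\end{proof}

From now on $\kappa=\aleph_0$. The group in the next proof is a box product in the sense of Smith \cite{Sm}.

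\begin{thm}\label{t:real}
For every countable graph $X$ there is a CB-generated Polish group which is quasi-isometric to $F(X)$ and splits over a bounded open subgroup.
\end{thm}

\begin{proof}
By Lemma~\ref{l:free}(2) we may assume that $X$ has an edge. We first replace $X$ by an edge-transitive graph. Start with one copy of $X$. Recursively glue new copies along single edges, so that in the end the following holds. For every ordered pair $(u,v)$ of adjacent vertices and every ordered pair $(p,q)$ of adjacent vertices of $X$, exactly one copy has $u$ and $v$ as its vertices $p$ and $q$. Call the resulting countable graph $Z$. The incidence graph of its edges and copies is a tree. A bijection between two edges extends along this tree, copy by copy, to an automorphism. So $Z$ is edge-transitive and vertex-transitive.

A path which leaves a copy and returns to it for the first time joins the end-vertices of an edge of that copy. Hence the copies are isometric subgraphs and $1$-factors. They satisfy (S), if we join each new copy to the copy in which its gluing edge first appeared. Apply Lemma~\ref{l:loc} to the identity of $Z$. For suitable $r$ and $\mu$, it shows that the pieces of $Z(\cC_r)$ are uniformly quasi-isometric to $\mu$-factors of $X$. Let $\cB$ be the family of these pieces. By Lemma~\ref{l:free} and \eqref{e:hat},
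$$F(X)\simeq F(\{X\}\cup\cB)\cong F(\{X,Z(\cC_r)\})\simeq F(\{X,Z\})\simeq F(Z)\simeq\widehat Z.$$

Let $G$ be the group of automorphisms of $\widehat Z$ which permute the copies of $Z$. It is closed in the symmetric group, and so it is Polish. As $Z$ is vertex-transitive, every isomorphism between two copies extends, copy by copy, to an element of $G$. So $G$ is transitive on vertices, on edges, and on pairs of a vertex and a copy containing it. Fix a vertex $o$. Each copy through $o$ determines a sector, namely the set of vertices other than $o$ which are reached from $o$ through that copy. By Lemma~\ref{l:wreath} the open subgroup $G_o$ is bounded. Thus $\widehat Z$ is a Cayley--Abels--Rosendal graph of $G$.

The incidence graph of the vertices and the copies in $\widehat Z$ is a tree without leaves. The group $G$ acts on it without inversion and with one orbit of edges. So $G$ splits over the stabiliser in $G_o$ of a copy through $o$. This subgroup is bounded. It is open, because it contains the pointwise stabiliser of an edge at $o$.
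\end{proof}

\begin{thm}\label{t:polish}
For a CB-generated Polish group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ has more than one end.
\item $G$ is quasi-isometric to a CB-generated Polish group which splits over a bounded open subgroup.
\end{enumerate}
If $G$ has more than two ends, then it acts transitively on a countable quasi-tree of infinite diameter with bounded open vertex stabilisers. If in addition $G$ is coarsely locally finite, then $G$ itself splits over a bounded open subgroup.
\end{thm}

\begin{proof}
Let $X$ be the Cayley graph of $G$ with respect to $S$. We begin with the last two statements. Take $m$ and $z_i$ as in Lemma~\ref{l:centre}. The stabiliser $V$ of $m$ is bounded, because $m$ is. It contains $\bigcap_iz_iSz_i^{-1}$, so it is open. Choose a finite set $E$ with $S\subset(EV)^k$ for some $k$. Joining $gV$ to $gfV$ for $g\in G$ and $f\in E\setminus V$ gives a Cayley--Abels--Rosendal graph on the countable set $G/V$. Theorem~\ref{t:tree}, applied to this graph, gives the quasi-tree.

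Suppose that $G$ is also coarsely locally finite, and take $Z$ from Lemma~\ref{l:lf}. We have just seen that its vertex stabilisers are bounded and open. By Dunwoody's theorem \cite{D1} there is $e\subset VZ$ with $e$ and $e^*$ infinite and $\delta e$ finite, such that the translates of $e$ and $e^*$ are nested and form the oriented edges of a tree. By transitivity $\delta e$ can be moved arbitrarily far into $e$ or into $e^*$, so this tree has no leaves. After subdividing the edges if necessary, we see that $G$ splits over the stabiliser of $e$. This group lies between the pointwise and the setwise stabiliser of the end-vertices of $\delta e$. Hence it is open and bounded.

(1)$\Rightarrow$(2). If $X$ is coarsely locally finite, then either $G$ splits itself or $G\simeq\mathbb Z$, and $\mathbb Z$ splits over the trivial group. Otherwise note that a countable dense subset of $G$ is $1$-dense in $X$. So $X$ is quasi-isometric to a countable graph, and Theorems~\ref{t:main} and~\ref{t:real} apply.

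(2)$\Rightarrow$(1). We may assume that $G$ itself splits over a bounded open subgroup $C$. We may also take $S=CEC$ for a finite symmetric set $E$ containing the identity. Let $\varepsilon$ be an edge of the Bass--Serre tree with stabiliser $C$, and let $v$ be one of its end-vertices. Let $e$ be the set of all $g$ for which $gv$ and $v$ lie on the same side of $\varepsilon$. Suppose that exactly one of $g$ and $gcfc'$ lies in $e$, where $c,c'\in C$ and $f\in E$. Then $(gc)^{-1}\varepsilon$ lies on the path from $v$ to $fv$. There are finitely many such edges, so $g$ lies in a fixed bounded set. Thus $\delta e$ is contained in a ball.

Let $t$ be a hyperbolic element whose axis contains $\varepsilon$. Join $t^n$ to $t^{n+1}$, $n\in\mathbb Z$, by the translates of a fixed path in $X$. Since $g\mapsto gv$ is Lipschitz, the resulting walk visits every ball finitely often. Its two halves contain metric rays, one in $e$ and one in $e^*$.
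\end{proof}

In $F(X)$ a single vertex separates infinitely many metric ends, so $F(X)$ is never coarsely locally finite. Theorems~\ref{t:main} and~\ref{t:real} therefore give a complete list.

\begin{cor}
Up to quasi-isometry, the CB-generated Polish groups which have more than one end and are not coarsely locally finite are exactly the graphs $F(X)$ with $X$ countable.
\end{cor}

\begin{exmp}\label{x:acc}
In a finitely presented group there is a radius $r$ such that any two ends are separated by an $r$-ball. This is the geometric form \cite{TW} of Dunwoody's accessibility theorem \cite{D2}. It fails for coarsely simply connected Polish groups.

Take the grid $\mathbb Z^2$ and, for each $n\ge1$, glue a further grid to it along $[-n,n]^2$. The resulting graph $X$ becomes simply connected when its squares are filled in, and so does $F(X)$. The original grid and the $n$-th new grid determine different metric ends. The rays $\{(n,j)\mid j\ge n\}$ of these two grids form a double ray joining these ends. So do the rays $\{(-n,j)\mid j\le-n\}$. The two double rays have distance $4n$, so no ball of radius less than $2n$ separates the two ends. By \eqref{e:qi}, no single radius suffices in the Polish group of Theorem~\ref{t:real}.
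\end{exmp}

\section{A Kazhdan group with infinitely many ends}
A locally compact group with infinitely many ends splits \cite{Ab}, so it cannot have property (T). We now show that the quasi-isometry in Theorem~\ref{t:polish} is needed even for infinitely many ends, and that the quasi-tree cannot be replaced by a tree. Our example comes from a cycle-free partial order; see \cite{Wa} for such orders.

Let $\Lambda$ be the free product of copies $\mathbb Q_i$, $i\in\mathbb N$, of the additive group of rationals, with neutral element $o$. Its elements are reduced words whose syllables are nonzero rationals. Put $x<y$ if $x\ne y$ and all syllables of $x^{-1}y$ are positive. This is a left-invariant partial order. Let $X$ be the graph on $\Lambda$ in which distinct comparable elements are adjacent.

Let $D_i^+$ and $D_i^-$ be the sets of words whose first syllable is a positive, respectively negative, element of $\mathbb Q_i$. The sets $xD_i^\pm$ are the \emph{sectors at $x$}. Two facts are immediate from the normal form.
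\begin{itemize}
\item[(a)] If $x$ and $y$ lie in different sectors at $z$, then $x<y$ if and only if $x<z<y$.
\item[(b)] If $z$ lies in the sector $D$ at $o$, then $\Lambda\setminus D$ lies in one sector at $z$.
\end{itemize}
Let $G$ be the group of all order automorphisms $g$ of $\Lambda$ which, for every $x$, map the sectors at $x$ onto the sectors at $gx$. It is closed in $\Sym(\Lambda)$. It contains the left translations, the maps which multiply all syllables by a positive rational, and the group $\Sym(\mathbb N)$, which acts continuously by permuting the factors.

Recall that $(Q,\epsilon)$ is a \emph{Kazhdan pair} if every continuous unitary representation with a unit vector moved by less than $\epsilon$ under $Q$ has a nonzero invariant vector. A group has \emph{property (T)} if it has a Kazhdan pair with $Q$ compact. We use that $\Sym(\mathbb N)$ has property (T) \cite{Ts}.

\begin{thm}\label{t:T}
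The Polish group $G$ is CB-generated and quasi-isometric to the regular tree of countably infinite degree. It has property {\rm(T)}, and every continuous action of $G$ by affine isometries on a Hilbert space has a fixed point. In particular $G$ does not split over any open subgroup.
\end{thm}

\begin{proof}
By (a) and (b), the order and the sectors are determined by their restrictions to the sets $D_i^\pm\cup\{o\}$. So $G_o$ satisfies the hypotheses of Lemma~\ref{l:wreath} and is bounded.

We show that $G$ is transitive on pairs $x<y$, by induction on the number $k$ of syllables of $x^{-1}y$. For $k=1$ the elements of $G$ listed above suffice. For $k\ge2$ we may assume, after a translation, that $x$ is a negative element of $\mathbb Q_i$ and $y\in D_j^+$ with $j\ne i$. Let $g\in G_o$ act as the transposition of $i$ and $j$ on the positive sectors and trivially on the negative ones. Then $gx=x$, and $x^{-1}gy$ has $k-1$ syllables. Thus $X$ is a Cayley--Abels--Rosendal graph of $G$.

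The distance $\dm(x,y)$ is the number of maximal runs of syllables of equal sign in $x^{-1}y$. Indeed, multiplication by a word of constant sign increases this number by at most one. By (a), the ball $K(z,1)$ separates vertices in different sectors at $z$. If $\dm(x,y)\ge8$, let $z$ be the product of $x$ and the first four runs of $x^{-1}y$. Then $z\in\Sigma_1(x,y)$, and $z$ has distance at least four from $x$ and $y$. By Lemma~\ref{l:layers}, the parts of $\cC_1$ have diameter at most seven. Words with alternating signs give a geodesic ray in every sector at $o$. So $K(o,1)$ separates infinitely many metric ends, and $X$ is not coarsely locally finite. By Theorem~\ref{t:main} and Lemma~\ref{l:free}, $X\simeq F(X(\cC_1))$ is quasi-isometric to the free product of a point, which is the regular tree of degree $\aleph_0$.

Fix $t\in\Lambda$ with $t>o$, regarded as a translation. Let $G$ act continuously by affine isometries on a Hilbert space, and let $v$ be fixed by $\Sym(\mathbb N)$. We claim that $G$ fixes a point $w$ with
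\begin{equation}\label{e:fix}
\|w-v\|\le\ell:=\|tv-v\|.
\end{equation}
If $g\in G_o$ is supported in finitely many sectors, there are $\sigma_n\in\Sym(\mathbb N)$ such that $\sigma_ng\sigma_n^{-1}$ tends to the identity. Then $\|gv-v\|=\|\sigma_ng\sigma_n^{-1}v-v\|\to0$. By the density in Lemma~\ref{l:wreath}, $G_o$ fixes $v$. So $v_{go}=gv$ defines a point $v_x$ for each $x\in\Lambda$, and $\|v_x-v_y\|=\ell$ whenever $x<y$.

For real coefficients $\alpha_x$ with sum zero and with finite support in a chain, this gives $\|\sum\alpha_xv_x\|^2=\frac12\ell^2\sum\alpha_x^2$. Hence the averages $v_A$ and $v_B$ over finite subsets of a common chain satisfy
$$\|v_A-v_B\|^2\le\frac{\ell^2}{2}\Bigl(\frac1{|A|}+\frac1{|B|}\Bigr).$$
So for every infinite chain $I$ the averages over large finite subsets converge to a point $w_I$, and $w_I=w_J$ whenever $I\cup J$ is a chain. An infinite chain above $x$ and an infinite chain below $x$ together form a chain, and both kinds exist. Therefore all these chains have the same limit $w_x$. If $x<y$, a chain above $y$ lies above $x$, so $w_x=w_y$. As $X$ is connected, $w=w_x$ does not depend on $x$. It is fixed by $G$, because $gw_x=w_{gx}$. It is a limit of averages of points at distance $\ell$ from $v$, which proves \eqref{e:fix}.

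In any continuous affine isometric action on a Hilbert space, the bounded group $G_o$ has a bounded orbit and fixes its circumcentre. By the claim, $G$ has a fixed point. An action on a tree with open stabilisers and unbounded orbits would give a continuous affine isometric action without a fixed point on the $\ell^2$-space of the oriented edges \cite[Section 2.3]{BHV}. So $G$ has no such action and does not split over an open subgroup.

Finally let $(Q,\epsilon)$ be a Kazhdan pair of $\Sym(\mathbb N)$ with $Q$ compact and $\epsilon\le1$. In a unitary representation of $G$, let $\xi$ be a unit vector which is moved by less than $\epsilon/5$ under $Q\cup\{t\}$. Let $v$ be its projection to the $\Sym(\mathbb N)$-invariant vectors. The Kazhdan property, applied in the orthogonal complement, gives $\|\xi-v\|\le1/5$. Hence $\ell\le3/5$, and \eqref{e:fix} gives an invariant vector $w$ with $\|w-\xi\|\le4/5$. So $w\ne0$, and $(Q\cup\{t\},\epsilon/5)$ is a Kazhdan pair of $G$.
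\end{proof}

\end{document}
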